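# Gradient polyconvex bodies with cracks: minimizers without side constraints, and quasistatic growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kružík, Mariano and Mucci studied minimizers of gradient polyconvex energies with cracks described by curvature varifolds, under a priori bounds on the deformation and on the boundary of its graph. We remove both bounds and reduce the coercivity assumption to superlinear growth, in every dimension. The curvature regularization may also be omitted. We then prove existence of continuous-time quasistatic Griffith crack growth for gradient polyconvex and second-gradient materials. The deformations preserve orientation and are injective almost everywhere. The cracks are arbitrary rectifiable sets and may run along the Dirichlet boundary. The main tool is a second-order jump transfer lemma that preserves injectivity.

## 1. Known results and what is new

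### Minimizers

Gradient polyconvexity was introduced by Benešová, Kružík and Schlömerkemper [BKS]. Kružík, Mariano and Mucci [KMM] added cracks; we quote the arXiv version of their paper. In dimension three they minimize

$$\int_\Omega \hat W(\nabla y,\nabla\operatorname{cof}\nabla y,\nabla\det\nabla y)\,dx+\mathcal S(V),\qquad \mathcal S(V)=\kappa\mu_V(\Omega)+a_1\int|A_V|^{\bar p}dV+a_2\|\partial V\|.$$

Here $\kappa,a_1,a_2>0$ and $\bar p>1$. The crack $V$ belongs to the class $CV^{\bar p}(\Omega)$ of integer rectifiable curvature varifolds with boundary, of codimension one, with curvature $A_V\in L^{\bar p}$. Its weight is $\mu_V$. Their main theorem assumes

$$\hat W(F,H,d)\ge c\big(|F|^p+|\operatorname{cof}F|^q+(\det F)^r+(\det F)^{-s}+|H|^q+|d|^r\big)\tag{1.1}$$

with $p>2$, $q\ge p/(p-1)$, $r>1$, $s>0$. Competitors must satisfy

$$\|y\|_\infty\le K_0,\qquad \pi_\#|\partial G_y|\le C_0\,\mu_V,\tag{1.2}$$

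where $G_y$ is the graph current and the constants are fixed in advance. The second constraint is their source of weak continuity of minors.

For energies quadratic in the full second gradient, with Griffith surface energy, Friedrich [F2] proved existence of minimizers without an $L^\infty$ bound.

### Evolutions

Existence for the quasistatic model of Francfort and Marigo [FMa], with no restriction on the crack topology, is known for:

- antiplane shear [FL];
- quasiconvex energies of polynomial growth [DFT];
- planar linear elasticity [FSo];
- polyconvex energies with non-interpenetration [DL], where the body stays in a compact container and an unbreakable layer keeps cracks away from the Dirichlet boundary.

See [CF] for cohesive fracture. These results concern first-gradient energies. Linear plates were treated in [AP] under a bound on the number of components of the crack.

For nonlinear second-gradient materials, Friedrich, Steinke and Stinson [FSS, §1] work with time-discrete solutions. They point out that [DFT] does not give a continuous-time solution. I know of no such existence theorem for second-gradient or gradient polyconvex materials with unrestricted cracks.

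### New results

**Theorem 1** removes both constraints (1.2) and all separate regularity assumptions on $\det\nabla y$. It replaces (1.1) by superlinear growth, holds in every dimension, and also covers the pure Griffith energy. The compactness statement behind it fails at linear growth (§7.2).

We impose the Dirichlet condition in the usual way for fracture, by charging for debonding. This is necessary: with a strict trace condition, minimizers can fail to exist even under (1.1) and (1.2) (§7.3).

**Theorem 2** gives continuous-time quasistatic Griffith evolutions for gradient polyconvex and second-gradient energies. It requires no convexity in $\nabla y$, allows non-interpenetration, and needs no unbreakable layer.

We do not treat evolutions with the curvature terms of $\mathcal S$. As in [DL], we use a compact container for evolutions and whenever injectivity is imposed.

## 2. Statements

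Let $n\ge2$, let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain, and write $\mathcal H=\mathcal H^{n-1}$. Inclusions between cracks or jump sets are understood up to $\mathcal H$-null sets.

For a bounded open set $U$, let $\mathcal G(U)$ consist of the measurable $u:U\to\mathbb R$ such that:

- all truncations $T_mu=(-m)\vee u\wedge m$, $m\in\mathbb N$, belong to $SBV(U)$;
- the approximate gradient $\nabla u$ is in $L^1$;
- the jump set $J_u=\bigcup_mJ_{T_mu}$ has finite $\mathcal H$-measure.

This is a subspace of $GSBV$, and its bounded elements are in $SBV$. Vector-valued maps are treated componentwise. Traces are one-sided approximate limits.

Throughout, $\rho$ is one of the two maps

$$\rho(F)=\operatorname{cof}F\quad\text{(gradient polyconvex case)},\qquad \rho(F)=F\quad\text{(second-gradient case)}.$$

Both are polynomial, multiplicative homeomorphisms of $GL^+(n)$. The inverse of $\operatorname{cof}$ is $C\mapsto(\det C)^{1/(n-1)}C^{-T}$. Set

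$$\mathcal Y=\{y\in\mathcal G(\Omega;\mathbb R^n):\ \det\nabla y>0\text{ a.e.},\ \rho(\nabla y)\in\mathcal G(\Omega;\mathbb R^{n\times n})\},$$

$$jy=(\nabla y,\nabla[\rho(\nabla y)]),\qquad I(y)=\int_\Omega W(jy)\,dx,\qquad \Sigma(y)=J_y\cup J_{\rho(\nabla y)}.$$

We write $\xi=(F,H)$, where $H=(H_1,\dots,H_n)$ and $H_l\in\mathbb R^{n\times n}$. Our standing hypothesis is:

**(W)** $W$ is lower semicontinuous with values in $[0,\infty]$ and is convex in $H$. It equals $+\infty$ when $\det F\le0$, and $W(\xi)/|\xi|\to\infty$ as $|\xi|\to\infty$.

Dependence on $\nabla\det\nabla y$ is included. For $\rho=\operatorname{cof}$, approximate differentiation of $\det\operatorname{cof}\nabla y=(\det\nabla y)^{n-1}$ gives

$$\nabla\det\nabla y=d(jy),\qquad d(F,H)_l=\tfrac1{n-1}F:H_l.\tag{2.1}$$

Since $d$ is linear in $H$, the function $W(F,H)=\hat W(F,H,d(F,H))$ satisfies (W) for every density of [KMM].

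For compact $K\subset\mathbb R^n$, let $\mathcal Y(K)$ be the set of $y\in\mathcal Y$ with values in $K$. Let $\mathcal Y^{\rm inj}(K)$ be the subset of maps that are injective outside a null set. By the area formula, this is the non-interpenetration condition of [KMM].

For a Borel set $\Gamma_D\subset\partial\Omega$ and $g\in L^1(\Gamma_D;\mathbb R^n)$, put

$$D_g(y)=\{x\in\Gamma_D:\operatorname{tr}y(x)\ne g(x)\},\qquad \Sigma_g(y)=\Sigma(y)\cup D_g(y).$$

**Theorem 1.** *Assume (W), and let $\mathcal C$ be $\mathcal Y$, $\mathcal Y(K)$ or $\mathcal Y^{\rm inj}(K)$. Each of the following infima is attained whenever it is finite.*

*(a) The infimum of $I(y)+\mathcal S(V)+\kappa\mathcal H(D_g(y))$ over $y\in\mathcal C$ and $V\in CV^{\bar p}(\Omega)$ with $\mathcal H\llcorner\Sigma(y)\le\mu_V$.*

*(b) The infimum of $I(y)+\kappa\mathcal H(\Sigma_g(y)\setminus Z)$ over $y\in\mathcal C$, where $Z$ is any Borel set with $\mathcal H(Z)<\infty$.*

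### The evolution problem

On $\mathbb J=GL^+(n)\times(\mathbb R^{n\times n})^n$ define the product

$$(F,H)(A,B)=\Big(FA,\ \Big(\sum_mA_{ml}H_m\rho(A)+\rho(F)B_l\Big)_{l=1}^n\Big).\tag{2.2}$$

Its unit is $(\mathrm{Id},0)$. It expresses the chain rule $j(u\circ v)=(ju\circ v)\,jv$. We use the following hypotheses.

**(E1)** $W$ is finite and continuous on $\mathbb J$, and $W(\xi)\ge c|\xi|^{p_0}-1/c$ for some $p_0>1$ and $c>0$.

**(E2)** The functions $\eta\mapsto W(\xi\eta)/(1+W(\xi))$, $\xi\in\mathbb J$, are uniformly bounded on compact subsets of $\mathbb J$.

**(E3)** The functions $\eta\mapsto W(\eta\xi)/(1+W(\xi))$, $\xi\in\mathbb J$, form a relatively compact subset of $C^1_{\rm loc}(\mathbb J)$.

Conditions (E2) and (E3) are second-order versions of the multiplicative stress bounds in [Ba, FMi, DL]. Examples are given in §7.1.

The data are as follows.

- $\Gamma_D$ is relatively open in $\partial\Omega$, and $K\supset\overline\Omega$ is compact.
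- $\mathcal Z=\{z\in\mathcal C:I(z)<\infty\}$, where $\mathcal C=\mathcal Y(K)$ or $\mathcal C=\mathcal Y^{\rm inj}(K)$.
- In the injective case, each point of $\Gamma_D$ has a neighbourhood in which $K$ coincides with $\overline\Omega$. This says that the grips are impenetrable. A typical $K$ is a large closed ball with the grips removed.
- $\psi\in C^3([0,T]\times\mathbb R^n;\mathbb R^n)$, and each $\psi_t$ is an orientation-preserving diffeomorphism of $\mathbb R^n$.
- The body forces have a potential $f\in C^1([0,T]\times\overline\Omega\times\mathbb R^n)$.

Following [FMi, DL], we write the deformation as $y=\psi_t\circ z$ with $z\in\mathcal Z$. It takes values in $\psi_t(K)$ and has boundary datum $\psi_t$. Define

$$\mathcal E(t,z)=I(\psi_t\circ z)-\int_\Omega f(t,x,\psi_t(z))\,dx,\qquad \Sigma^*(z)=\Sigma_{\rm id}(z).$$

Lemma 5 shows that $\mathcal E$ is well defined and that $\Sigma^*(z)=\Sigma_{\psi_t}(y)$.

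A *crack* is a countably $\mathcal H$-rectifiable Borel subset of $\Omega\cup\Gamma_D$ of finite $\mathcal H$-measure. A pair consisting of $z\in\mathcal Z$ and a crack $\Gamma$ is *stable at time $t$* if $\Sigma^*(z)\subset\Gamma$ and

$$\mathcal E(t,z)\le\mathcal E(t,v)+\kappa\mathcal H(\Sigma^*(v)\setminus\Gamma)\qquad\text{for all }v\in\mathcal Z.$$

**Theorem 2.** *Assume (W) and (E1)–(E3). Let $(z_0,\Gamma_0)$ be stable at time $0$. Then there is a family $(z(t),\Gamma(t))$, $t\in[0,T]$, starting from $(z_0,\Gamma_0)$, such that:*

1. *$\Gamma(s)\subset\Gamma(t)$ for $s\le t$.*
2. *$(z(t),\Gamma(t))$ is stable at every time $t$.*
3. *The power $s\mapsto\partial_t\mathcal E(s,z(s))$ is bounded and measurable, and for every $t$,*
$$\mathcal E(t,z(t))+\kappa\mathcal H(\Gamma(t))=\mathcal E(0,z_0)+\kappa\mathcal H(\Gamma_0)+\int_0^t\partial_t\mathcal E(s,z(s))\,ds.$$

*Stable initial pairs exist with $\Gamma_0$ containing any given crack. Hypothesis (E3) is unnecessary if $\psi_t\equiv\mathrm{id}$ and either $\mathcal C=\mathcal Y(K)$ or $\Gamma_D=\emptyset$.*

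## 3. Tools

**(T1) Ambrosio's theorem** [AFP, Theorems 4.7, 4.8, 4.36]. Let $u_k\in\mathcal G(U)$ be bounded in measure, that is, $\sup_k|\{|u_k|>m\}|\to0$ as $m\to\infty$. Suppose the $\nabla u_k$ are equi-integrable and $\sup_k\mathcal H(J_{u_k})<\infty$. Then a subsequence converges a.e. to some $u\in\mathcal G(U)$, with $\nabla u_k\rightharpoonup\nabla u$ in $L^1$ and

$$\mathcal H(J_u\cap O\setminus Z)\le\liminf_k\mathcal H(J_{u_k}\cap O\setminus Z).\tag{3.1}$$

Here $O$ is any open set and $Z$ any Borel set with $\mathcal H(Z)<\infty$. The case $Z\ne\emptyset$ follows from the case $Z=\emptyset$ by approximating $Z$ from inside by compact sets.

Suppose finite measures $\nu_k$ converge weakly* to $\nu$. Applying (3.1) to relatively compact open subsets of a given open set, and then using outer regularity, gives

$$\mathcal H\llcorner(J_{u_k}\setminus Z)\le\nu_k\ \text{ for all }k\quad\Longrightarrow\quad\mathcal H\llcorner(J_u\setminus Z)\le\nu.\tag{3.2}$$

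For countably many Borel sets $A_i$, making them disjoint shows that

$$\mathcal H\llcorner A_i\le\nu\ \text{ for all }i\quad\Longrightarrow\quad\mathcal H\llcorner\textstyle\bigcup_iA_i\le\nu.\tag{3.3}$$

**(T2) Calculus.** The rules for bounded $SBV$ functions [AFP, Theorems 3.84, 3.96] extend to $u,b\in\mathcal G$ as follows. One truncates and applies (T1), with $Z$ the union of the jump sets involved.

- $u+b\in\mathcal G$ and $J_{u+b}\subset J_u\cup J_b$.
- If $b$ is bounded and $u\nabla b\in L^1$, then $ub\in\mathcal G$, the product rule holds, and $J_{ub}\subset J_u\cup J_b$.
- If $E$ has finite perimeter, then $u1_E+b1_{E^c}\in\mathcal G$. Its jump set is contained in $\partial^*E\cup(J_u\cap E^1)\cup(J_b\cap E^0)$.

Here $E^1$ and $E^0$ are the sets of points of density $1$ and $0$, and $\partial^*E$ is the complement of their union.

**(T3) Ioffe's theorem** [AFP, Theorem 5.8]. Let $W\ge0$ be lower semicontinuous and convex in $H$. If $F_k\to F$ and $H_k\rightharpoonup H$ in $L^1$, then $\int W(F,H)\le\liminf_k\int W(F_k,H_k)$.

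**(T4) Varifold compactness** [Ma]; see also [KMM, §3]. A sequence in $CV^{\bar p}(\Omega)$ with $\mathcal S$ bounded has a subsequence converging as measures to some $V\in CV^{\bar p}(\Omega)$. Both $\int|A_V|^{\bar p}dV$ and $\|\partial V\|$ are lower semicontinuous along it.

**(T5) Helly's theorem for $\sigma^p$-convergence** [DFT, §4]. Let $U$ be bounded and open, and let $p>1$. Write $u_k\rightharpoonup u$ in $SBV^p(U)$ if these functions are in $SBV(U)$, $u_k\to u$ a.e., $\nabla u_k\rightharpoonup\nabla u$ in $L^p$, and $\|u_k\|_\infty+\mathcal H(J_{u_k})$ is bounded.

Let $\Gamma_k(t)\subset U$ be increasing in $t\in[0,T]$, with uniformly bounded $\mathcal H$-measure. Then there are a subsequence and an increasing family $\hat\Gamma(t)$ with the following properties for every $t$.

- (a) If $u_i\rightharpoonup u$ in $SBV^p(U)$ and $J_{u_i}\subset\Gamma_{k_i}(t)$ with $k_i\to\infty$, then $J_u\subset\hat\Gamma(t)$.
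- (b) There are $u_k\rightharpoonup u$ in $SBV^p(U)$ with $J_{u_k}\subset\Gamma_k(t)$ and $J_u=\hat\Gamma(t)$.

## 4. Compactness and proof of Theorem 1

Fix an open ball $\mathbb B\supset\overline\Omega$. In this section $\mathcal H(Z)<\infty$, and $\nu_k\to\nu$ weakly* as finite measures on $\overline\Omega$.

The first lemma deals with fragments that escape to infinity. The idea of translating them separately comes from [F1]; see also [CC]. We give a direct proof of the version we need.

**Lemma 3.** *Let $u_k\in\mathcal G(\mathbb B)$ vanish outside $\Omega$. Suppose $\nabla u_k\rightharpoonup b$ in $L^1$ and $\mathcal H\llcorner(J_{u_k}\setminus Z)\le\nu_k$. Then there is $u\in\mathcal G(\mathbb B)$, vanishing outside $\Omega$, with $\nabla u=b$ and $\mathcal H\llcorner(J_u\setminus Z)\le\nu$.*

*Proof.* Take Borel representatives, extended by zero, and put $L=\sup_k(\|\nabla u_k\|_1+\mathcal H(J_{u_k}))<\infty$. One-dimensional slicing, applied first to truncations, gives

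$$\int_{\mathbb R^n}\min\{1,|u_k(x+h)-u_k(x)|\}\,dx\le L|h|.\tag{4.1}$$

The functions $\arctan(u_k(x)-u_k(x'))$ are bounded and have total variation at most $2\pi L|\mathbb B|$ on $\mathbb B\times\mathbb B$. Along a subsequence, $u_k(x)-u_k(x')$ therefore converges in $[-\infty,\infty]$ for a.e. $(x,x')$.

Write $x\sim x'$ if this difference has a finite limit. This is an equivalence relation on $\mathbb B$ with Borel classes. Let $P_0,P_1,\dots$ be the classes of positive measure, with $P_0\supset\mathbb B\setminus\Omega$. Let $R\subset\Omega$ be the complement of their union.

For a.e. $(x,x')\in R\times\mathbb B$ we have $|u_k(x)-u_k(x')|\to\infty$. Average (4.1) over $|h|<\delta$, where $\delta<\operatorname{dist}(\Omega,\partial\mathbb B)$, and apply Fatou's lemma. This gives $|R|\le L\delta$. Hence $|R|=0$.

By Fubini's theorem we can choose $x_i\in P_i$, with $x_0\notin\Omega$, such that $u_k-u_k(x_i)\to v_i$ a.e. The limit $v_i$ is finite on $P_i$ and infinite a.e. elsewhere. Set $u=v_i$ on $P_i$. Then $u=0$ outside $\Omega$.

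Choose $\lambda_m\to\infty$ so that the sets $\{|v_i|=\lambda_m\}$ and $\{|v_i|=2\lambda_m\}$ are null for all $i,m$. Define

$$\theta_m(s)=\operatorname{sgn}(s)\min\{|s|,(2\lambda_m-|s|)^+\},\qquad \theta_m(\pm\infty)=\theta_m'(\pm\infty)=0.$$

Apply (T1) to the sequence $\theta_m(u_k-u_k(x_i))$. The factors $\theta_m'(u_k-u_k(x_i))$ converge boundedly a.e., so

$$\theta_m(v_i)\in SBV(\mathbb B),\qquad \nabla\theta_m(v_i)=\theta_m'(v_i)\,b.$$

By (3.2) and (3.3), the set $S=\bigcup_{i,m}J_{\theta_m(v_i)}$ satisfies $\mathcal H\llcorner(S\setminus Z)\le\nu$. In particular $\mathcal H(S)<\infty$.

The functions $u^m=\sum_{i\le m}\theta_m(v_i)$ converge a.e. to $u$. They satisfy $J_{u^m}\subset S$, $|\nabla u^m|\le|b|$, and $\nabla u^m\to b$ a.e. Applying (T1) with $S$ in place of $Z$ gives $u\in\mathcal G$, $\nabla u=b$ and $J_u\subset S$. ∎

**Proposition 4.** *Assume (W). Let $y_k\in\mathcal C$ satisfy $\sup_kI(y_k)<\infty$ and $\mathcal H\llcorner(\Sigma_g(y_k)\setminus Z)\le\nu_k$. Then there are a subsequence and $y\in\mathcal C$ such that*

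$$\nabla y_k\to\nabla y\ \text{ a.e. and in }L^1,\qquad \nabla[\rho(\nabla y_k)]\rightharpoonup\nabla[\rho(\nabla y)]\ \text{ in }L^1,$$

$$I(y)\le\liminf_kI(y_k),\qquad \mathcal H\llcorner(\Sigma_g(y)\setminus Z)\le\nu.$$

*If $\mathcal C$ is $\mathcal Y(K)$ or $\mathcal Y^{\rm inj}(K)$, then also $y_k\to y$ a.e.*

*Proof.* **Gradients.** As in [BKS], we recover the gradient from its cofactor, but we use no weak continuity of minors.

Put $F_k=\nabla y_k$ and $C_k=\rho(F_k)$. By superlinearity, $F_k$ and $\nabla C_k$ are equi-integrable. In particular $C_k$ is bounded in measure. By (T1), (3.2) and (3.3), along a subsequence,

$$C_k\to C\in\mathcal G\ \text{ a.e.},\qquad \nabla C_k\rightharpoonup\nabla C,\qquad \mathcal H\llcorner(J_C\setminus Z)\le\nu.$$

By Fatou's lemma, $\liminf_kW(jy_k(x))<\infty$ for a.e. $x$. By (W), the sublevel sets of $W$ are compact subsets of $\mathbb J$. Hence a subsequence of $F_k(x)$, depending on $x$, converges in $GL^+(n)$, and so $C(x)\in GL^+(n)$. Continuity of $\rho^{-1}$ now gives

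$$F_k=\rho^{-1}(C_k)\to F:=\rho^{-1}(C)\in GL^+(n)\quad\text{a.e.}$$

By Vitali's theorem the convergence also holds in $L^1$.

**The deformation.** By Gagliardo's trace theorem, extend $g$ to a map in $W^{1,1}(\Omega;\mathbb R^n)$. Put $u_k=(y_k-g)1_\Omega\in\mathcal G(\mathbb B;\mathbb R^n)$ and $Z'=Z\cup(\partial\Omega\setminus\Gamma_D)$. Then

$$J_{u_k}\setminus Z'=(J_{y_k}\cup D_g(y_k))\setminus Z.$$

Apply (T1) if the $y_k$ take values in $K$, and Lemma 3 componentwise otherwise. We obtain $u$, vanishing outside $\Omega$, with $\nabla u=F-\nabla g$ in $\Omega$ and $\mathcal H\llcorner(J_u\setminus Z')\le\nu$.

Then $y=u+g$ belongs to $\mathcal Y$ and $\nabla y=F$. The bound on $\Sigma_g(y)$ follows from (3.3), and the bound on $I(y)$ from (T3). If the $y_k$ take values in $K$, then $y_k\to y$ a.e., so $y\in\mathcal Y(K)$.

**Injectivity.** Suppose the $y_k$ are a.e. injective. The area formula for approximately differentiable maps [GMS, §3.1.5] gives

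$$\int_\Omega\varphi(y_k)\det\nabla y_k\,dx\le\int_{\mathbb R^n}\varphi\qquad\text{for }0\le\varphi\in C_c(\mathbb R^n).$$

By Fatou's lemma the same holds for $y$. Thus, after removing a null set from $\Omega$, the set of values taken more than once by $y$ is null. Its preimage is null by the area formula, because $\det\nabla y>0$. ∎

**Proof of Theorem 1.** For (b), apply Proposition 4 to a minimizing sequence, with $\nu_k=\mathcal H\llcorner(\Sigma_g(y_k)\setminus Z)$. These measures converge along a subsequence, and $\nu(\overline\Omega)=\lim_k\nu_k(\overline\Omega)$. Hence $y$ is a minimizer.

For (a), let $(y_k,V_k)$ be a minimizing sequence. By (T4) we may assume that $V_k\to V$ and that

$$\nu_k:=\mu_{V_k}+\mathcal H\llcorner D_g(y_k)\to\nu\quad\text{weakly* on }\overline\Omega.$$

Then $\nu\llcorner\Omega=\mu_V$. Proposition 4 with $Z=\emptyset$ gives $y\in\mathcal C$ with $\mathcal H\llcorner\Sigma(y)\le\mu_V$ and

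$$\mu_V(\Omega)+\mathcal H(D_g(y))\le\nu(\overline\Omega)=\lim_k\big(\mu_{V_k}(\Omega)+\mathcal H(D_g(y_k))\big).$$

The other terms are lower semicontinuous by Proposition 4 and (T4). ∎

Under (1.1), the constraints of [KMM] may also be retained in (a). The deformations and all their minors then converge in $L^1$. Hence the graph currents converge and (1.2) passes to the limit. The $GSBV$ conditions on $\det\nabla y$ pass to the limit by (T1).

## 5. Jump transfer

From now on the hypotheses of Theorem 2 are in force.

**Lemma 5.** *Let $z\in\mathcal Y$ be bounded, with $I(z)<\infty$.*

*(a) Let $\phi$ be a smooth diffeomorphism equal to the identity outside a compact subset of $\Omega$. Then $z\circ\phi\in\mathcal Y$, $I(z\circ\phi)<\infty$, and*
$$j(z\circ\phi)=(jz\circ\phi)\,j\phi,\qquad \Sigma(z\circ\phi)\subset\phi^{-1}(\Sigma(z)).$$

*(b) Assume (E3), and let $\Psi$ be an orientation-preserving $C^2$ diffeomorphism of $\mathbb R^n$. Then $\Psi\circ z\in\mathcal Y$, $I(\Psi\circ z)<\infty$, and*
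$$j(\Psi\circ z)=(j\Psi\circ z)\,jz,\qquad \Sigma(\Psi\circ z)=\Sigma(z).$$

*(c) For $z\in\mathcal Z$, the function $\mathcal E(\cdot,z)$ is $C^1$. There are a constant $c$ and a modulus of continuity $\omega$, independent of $z$, such that*
$$I(z)\le c(\mathcal E(t,z)+c),\qquad |\partial_t\mathcal E(t,z)|\le c(1+I(z)),$$
$$|\partial_t\mathcal E(t,z)-\partial_t\mathcal E(s,z)|\le\omega(|t-s|)(1+I(z)).$$

*(d) If $z_k,z\in\mathcal Z$, $z_k\to z$ a.e., and $I(z_k)+\mathcal H(\Sigma(z_k))$ is bounded, then $\mathcal E(t,z)\le\liminf_k\mathcal E(t,z_k)$ for every $t$.*

*Proof.* Take $\eta=(\mathrm{Id},B)$, where $B_m=\mathrm{Id}$ for one index $m$ and the other $B_l$ vanish. By (2.2), the second component of $\xi\eta$ contains $H_m+\rho(F)$. The second component of $\eta\xi$ is $(H_l+F_{ml}\rho(F))_l$.

Hence (E1) and (E2) give $|\rho(F)|\le c(1+W(\xi))$. Likewise (E1) and (E3) give $|F||\rho(F)|\le c(1+W(\xi))$. These bounds allow us to apply the product rule (T2) to

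$$(\rho(\nabla z)\circ\phi)\,\rho(\nabla\phi)\qquad\text{and}\qquad(\rho(\nabla\Psi)\circ z)\,\rho(\nabla z).$$

Together with (E2) and (E3), this proves (a) and (b). The equality of jump sets in (b) follows by also using $\Psi^{-1}$.

The map $(t,a)\mapsto j\psi_t(a)$ is $C^1$ and sends $[0,T]\times K$ into a compact subset of $\mathbb J$. The values of $j(\psi_t^{-1})$ on $\psi_t(K)$ also lie in a fixed compact set. Thus (c) follows from (b), (E3), and differentiation under the integral sign. If $\psi_t\equiv\mathrm{id}$, then (c) is immediate without (E3).

For (d), apply Proposition 4 to a subsequence of $\psi_t\circ z_k$ realizing the lower limit. The force term converges by dominated convergence. ∎

Set $U=\mathbb B\setminus(\partial\Omega\setminus\Gamma_D)$. This set is open, and $U\cap\overline\Omega=\Omega\cup\Gamma_D$.

The next lemma moves the crack of a competitor onto approximating cracks. The use of level sets comes from [FL]. The use of changes of variables to preserve injectivity comes from [DL].

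In our setting, creases cost surface energy, and smoothing them at a small scale costs bulk energy. We therefore first fix smooth changes of variables that are $C^2$-close to the identity. Only afterwards do we construct the level sets, confining them to the thin region which these maps make available.

**Lemma 6.** *Let $\Gamma_k\subset\Omega\cup\Gamma_D$ be Borel sets. Let $u_k,u\in SBV(U)$, with $u_k\to u$ in $L^1$, $\nabla u_k$ equi-integrable, and $J_{u_k}\subset\Gamma_k$. For every $v\in\mathcal Z$, $t\in[0,T]$ and $\varepsilon>0$, there are $v_k\in\mathcal Z$ such that*

$$\limsup_k\mathcal E(t,v_k)\le\mathcal E(t,v)+\varepsilon,\tag{5.1}$$

$$\limsup_k\mathcal H\Big(\Sigma^*(v_k)\setminus\big(\Gamma_k\cup(\Sigma^*(v)\setminus J_u)\big)\Big)\le\varepsilon.\tag{5.2}$$

*Proof.* Let $\Lambda=\Sigma^*(v)\cap J_u$. It suffices to prove (5.2) with right-hand side $c\varepsilon(1+\mathcal H(\Lambda))$, where $c$ depends only on $\Omega$.

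**Step 1: localization.** The set $\Lambda$ is rectifiable and has finite measure, and the jump of $u$ is nonzero on it. By countable decomposition and inner regularity, there are disjoint compact sets $S_1,\dots,S_N\subset\Lambda$ with $\mathcal H(\Lambda\setminus\bigcup_iS_i)<\varepsilon$ and the following properties.

- $S_i$ lies in an entire Lipschitz graph $M_i$ in a unit direction $e_i$. We write $M_i^+$ and $M_i^-$ for the open sets above and below it.
- For some $a_i\ne0$, the difference $[u]$ of the upper and lower traces on $M_i$ satisfies $|[u]/a_i-1|\le\varepsilon$ a.e. on $S_i$.
- Either $S_i\subset\Omega$ (an *interior piece*) or $S_i\subset\Gamma_D$ (a *boundary piece*). For a boundary piece, $\Omega$ coincides with $M_i^+$ near $S_i$, and the Lipschitz constant of $M_i$ is at most a constant $L_\Omega$.

Choose disjoint open neighbourhoods $O_i\Subset U$ of the $S_i$, so small that

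$$\mathcal H\big((M_i\cup\Sigma(v))\cap O_i\setminus S_i\big)+\frac1{|a_i|}\Big(|Du|(O_i\setminus S_i)+\sup_k\int_{O_i}|\nabla u_k|\Big)\le\frac\varepsilon N.\tag{5.3}$$

For interior pieces we require $O_i\Subset\Omega$. For boundary pieces we require $O_i\cap\Omega=O_i\cap M_i^+$ and, in the injective case, $O_i\cap K=O_i\cap\overline{M_i^+}$.

**Step 2: making room.** Fix $\zeta_i\in C_c^\infty(O_i;[0,1])$ with $\zeta_i=1$ on $S_i$. For $\delta>0$, put

$$\phi_i^\pm=\mathrm{id}\pm\delta\zeta_ie_i\qquad\text{for interior pieces}.$$

In the injective case put $\Psi=\mathrm{id}+\delta\sum\zeta_ie_i$, with the sum over boundary pieces. Otherwise put $\Psi=\mathrm{id}$. In the cases where (E3) is not assumed, $\Psi=\mathrm{id}$.

For small $\delta$, all these maps are diffeomorphisms of $\mathbb R^n$ preserving each $O_i$. Since $\Psi$ moves points upwards, $\Psi(K)\subset K$. Hence $\tilde v=\Psi\circ v\in\mathcal Z$.

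Let $h[z]$ denote the integrand of $\mathcal E(t,z)$. We claim that $h[\tilde v]$ and $h[\tilde v\circ\phi_i^\pm]$ tend to $h[v]$ in $L^1(\Omega)$ as $\delta\to0$.

Indeed, $j\Psi$ and $j\phi_i^\pm$ tend uniformly to $(\mathrm{Id},0)$, and $(v,jv)\circ\phi_i^\pm\to(v,jv)$ in $L^1$. Lemma 5 and continuity of $W$ give convergence in measure. By (E2) and (E3), the integrands are bounded in absolute value by $c(1+W(jv))$ or by its composition with $\phi_i^\pm$. These bounds are equi-integrable, which proves the claim.

Now **fix** $\delta$ so small that the sum of these finitely many $L^1$ distances is at most $\varepsilon$, and that each $(\phi_i^\pm)^{-1}$ at most doubles $\mathcal H$-measure. Define open sets

$$G_i=\begin{cases}\{x\in O_i:\phi_i^+(x)\in M_i^+,\ \phi_i^-(x)\in M_i^-\}&\text{for interior pieces},\\ O_i\setminus\Psi(K)&\text{for boundary pieces in the injective case},\\ O_i&\text{for boundary pieces otherwise.}\end{cases}$$

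Each $G_i$ contains $S_i$. Only the second case needs an argument. Suppose $\Psi(x)\in S_i$. Then $x\in O_i$. Moreover $\zeta_i(x)>0$, since otherwise $x=\Psi(x)\in S_i$, where $\zeta_i=1$. Thus $x=\Psi(x)-\delta\zeta_i(x)e_i\in M_i^-$, and so $x\notin K$.

**Step 3: separating sets.** We drop the index $i$ in this step. Fix $\chi\in C_c^\infty(G;[0,1])$ with $\chi=1$ on $S$. On $O$ define

$$w_k=1_{M^+}+\frac\chi a\,(u_k-u).$$

Then $w_k\to1_{M^+}$ in $L^1(O)$, and

$$Dw_k=\Big(D1_{M^+}-\frac\chi aDu\Big)+\frac\chi aDu_k+\frac{u_k-u}a\,\nabla\chi\,dx.$$

On $S$, the measure in parentheses has total variation $\int_S|1-[u]/a|\,d\mathcal H\le\varepsilon\mathcal H(S)$. On $O\setminus S$ it is controlled by (5.3). Outside $\Gamma_k$, the measure $Du_k$ is absolutely continuous and is also controlled by (5.3). The last term tends to zero in $L^1$. Therefore

$$\limsup_k|Dw_k|(O\setminus\Gamma_k)\le\varepsilon\mathcal H(S)+\varepsilon/N.\tag{5.4}$$

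For a boundary piece, replace $w_k$ by $w_k1_{M^+}$. This preserves (5.4) up to a factor depending only on $L_\Omega$. To see this, note that $w_k1_{M^-}$ has compact support in $O$. Integration along lines parallel to $e$ bounds its trace on $M$ and gives

$$|D(w_k1_{M^-})|(O)\le\Big(1+\sqrt{1+L_\Omega^2}\Big)|Dw_k|(O\cap M^-).$$

The set $O\cap M^-$ does not meet $\overline\Omega$, so it does not meet $\Gamma_k$.

By the coarea formula, there are levels $\ell_k\in(\frac13,\frac23)$ such that $E_k=\{x\in O:w_k>\ell_k\}$ has finite perimeter in $O$ and

$$\limsup_k\mathcal H(O\cap\partial^*E_k\setminus\Gamma_k)\le c\big(\varepsilon\mathcal H(S)+\varepsilon/N\big).\tag{5.5}$$

The sets $E_k$ converge in measure to $O\cap M^+$, and they coincide with $M^+$ in $O\setminus\operatorname{supp}\chi$. For a boundary piece, $E_k\subset\Omega$.

**Step 4: the competitors.** Let $R_k$ be the union of the sets $\Omega\cap O_i\setminus E_{k,i}$ over the boundary pieces. Then $|R_k|\to0$, and $R_k$ lies in the union of the corresponding $G_i$. Define

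$$v_k=\begin{cases}\tilde v\circ\phi_i^+&\text{on }E_{k,i},\text{ for interior pieces},\\ \tilde v\circ\phi_i^-&\text{on }O_i\setminus E_{k,i},\text{ for interior pieces},\\ \mathrm{id}&\text{on }R_k,\\ \tilde v&\text{elsewhere in }\Omega.\end{cases}$$

This map equals $\tilde v$ outside a compact subset of $\bigcup_iO_i$. By (T2) and Lemma 5, $v_k\in\mathcal Y(K)$ and $I(v_k)<\infty$. The choice of $\delta$ gives

$$\mathcal E(t,v_k)\le\mathcal E(t,v)+\varepsilon+\int_{R_k}|h[\mathrm{id}]-h[v]|\,dx,$$

which proves (5.1).

Consider an interior piece. At a point of a Lipschitz graph, both sides have positive lower density. Hence $O_i\cap E_{k,i}^1\subset M_i^+\cup G_i$ and $O_i\cap E_{k,i}^0\subset M_i^-\cup G_i$. It follows that

$$\phi_i^+(O_i\cap E_{k,i}^1)\subset O_i\cap M_i^+,\qquad \phi_i^-(O_i\cap E_{k,i}^0)\subset O_i\cap M_i^-.\tag{5.6}$$

Thus on $\Omega\setminus R_k$ we have $v_k=\tilde v\circ\Phi_k$, where $\Phi_k$ is a.e. injective and preimages of null sets under $\Phi_k$ are null.

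In the injective case, $v_k$ is therefore a.e. injective on $\Omega\setminus R_k$, with values in $\Psi(K)$. On $R_k$ it is the identity, and $R_k\cap\Psi(K)=\emptyset$. So $v_k\in\mathcal Z$ in all cases.

**Step 5: their cracks.** For an interior piece, (T2), Lemma 5 and (5.6) give

$$\Sigma^*(v_k)\cap O_i\subset\partial^*E_{k,i}\cup\bigcup_\pm(\phi_i^\pm)^{-1}\big(\Sigma(v)\cap O_i\cap M_i^\pm\big).$$

By (5.3), the last union has measure at most $2\varepsilon/N$.

For a boundary piece, a point of $\partial\Omega\cap O_i$ outside $\partial^*E_{k,i}$ has density $0$ for $E_{k,i}$, because $E_{k,i}\subset\Omega$. The trace of $v_k$ at such a point is the identity. Hence

$$\Sigma^*(v_k)\cap O_i\subset\partial^*E_{k,i}\cup(\Sigma(v)\cap O_i).$$

The last set lies in $\Omega$ and so misses $S_i$. By (5.3) its measure is at most $\varepsilon/N$.

Near any point outside $\bigcup_iO_i$ we have $v_k=\tilde v$. Also $\Sigma(\tilde v)=\Sigma(v)$. If such a point $x$ lies in $\Gamma_D$ and $\operatorname{tr}v(x)=x$, then $\operatorname{tr}\tilde v(x)=\Psi(x)=x$. Therefore

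$$\Sigma^*(v_k)\setminus\textstyle\bigcup_iO_i\subset(\Sigma^*(v)\setminus J_u)\cup(\Lambda\setminus\bigcup_iS_i).$$

Adding these estimates and using (5.5) completes the proof. ∎

## 6. Proof of Theorem 2

We use the time-discretization scheme of [FL, DFT].

**Step 1: discrete solutions.** Fix a time $t$ and a crack $Z$. By Proposition 4 and Lemma 5(c),(d), the functional

$$v\mapsto\mathcal E(t,v)+\kappa\mathcal H(\Sigma^*(v)\setminus Z)\tag{6.1}$$

has a minimizer $z$ in $\mathcal Z$. (The class is nonempty, since $\mathrm{id}\in\mathcal Z$.) The pair $(z,Z\cup\Sigma^*(z))$ is stable at time $t$, because

$$\mathcal H(\Sigma^*(v)\setminus Z)\le\mathcal H(\Sigma^*(z)\setminus Z)+\mathcal H\big(\Sigma^*(v)\setminus(Z\cup\Sigma^*(z))\big).$$

This proves the assertion about initial pairs.

Let $t_k^i=iT/k$ and $(z_k^0,\Gamma_k^0)=(z_0,\Gamma_0)$. Let $z_k^i$ minimize (6.1) with $t=t_k^i$ and $Z=\Gamma_k^{i-1}$, and put $\Gamma_k^i=\Gamma_k^{i-1}\cup\Sigma^*(z_k^i)$.

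For $t\in[0,T]$, let $\tau_k(t)$ be the last node not exceeding $t$, and let $(z_k(t),\Gamma_k(t))$ be the pair at that node. Set

$$P_k(t)=\partial_t\mathcal E(t,z_k(t)),\qquad \Theta_0=\mathcal E(0,z_0)+\kappa\mathcal H(\Gamma_0).$$

Comparing $z_k^i$ with $z_k^{i-1}$ and summing over $i$ gives

$$\mathcal E(t,z_k(t))+\kappa\mathcal H(\Gamma_k(t))\le\Theta_0+\int_0^tP_k(s)\,ds.\tag{6.2}$$

By Lemma 5(c) and Gronwall's lemma, $I(z_k(t))$, $\mathcal H(\Gamma_k(t))$ and $|P_k(t)|$ are bounded uniformly in $k$ and $t$.

**Step 2: limits.** Pass to the subsequence given by (T5) in $U$, with exponent $p_0$. By (T5)(b) and (3.1), the set $\hat\Gamma(t)$ is a crack, $\hat\Gamma(0)\subset\Gamma_0$, and

$$\mathcal H(\hat\Gamma(t)\setminus\Gamma_0)\le\liminf_k\mathcal H(\Gamma_k(t)\setminus\Gamma_0).$$

Hence $\Gamma(t):=\Gamma_0\cup\hat\Gamma(t)$ is increasing, starts from $\Gamma_0$, and satisfies

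$$\mathcal H(\Gamma(t))\le\liminf_k\mathcal H(\Gamma_k(t)).\tag{6.3}$$

The function $P=\limsup_kP_k$ is bounded and measurable. For each $t$, choose a further subsequence, depending on $t$, along which $P_k(t)\to P(t)$ and $z_k(t)$ converges to some $z(t)\in\mathcal Z$ as in Proposition 4. In particular $z(0)=z_0$.

Apply (T5)(a) to the components of the following functions, extended by zero to $U$:

$$z_k(t)-\mathrm{id},\qquad \varphi\,T_m\big(\rho(\nabla z_k(t))\big)\quad(\varphi\in C_c^\infty(\Omega),\ m\in\mathbb N).$$

Their jump sets lie in $\Gamma_k(t)$. By (E1) and (T1), they converge weakly in $SBV^{p_0}(U)$ to the corresponding functions of $z(t)$. It follows that $\Sigma^*(z(t))\subset\Gamma(t)$.

**Step 3: stability.** Fix $t$ and work along its subsequence. Given $v\in\mathcal Z$ and $\varepsilon>0$, apply Lemma 6 to the functions from (T5)(b). Since $\Gamma_0\subset\Gamma_k(t)$, (5.2) yields

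$$\limsup_k\mathcal H(\Sigma^*(v_k)\setminus\Gamma_k(t))\le\mathcal H(\Sigma^*(v)\setminus\Gamma(t))+\varepsilon.$$

Discrete stability gives

$$\mathcal E(\tau_k(t),z_k(t))\le\mathcal E(\tau_k(t),v_k)+\kappa\mathcal H(\Sigma^*(v_k)\setminus\Gamma_k(t)).$$

By (5.1) and Lemma 5(c), $I(v_k)$ is bounded. We may therefore replace $\tau_k(t)$ by $t$ with an error tending to zero. Letting $k\to\infty$ and then $\varepsilon\to0$, we obtain

$$\limsup_k\mathcal E(t,z_k(t))\le\mathcal E(t,v)+\kappa\mathcal H(\Sigma^*(v)\setminus\Gamma(t)).$$

By Lemma 5(d), $(z(t),\Gamma(t))$ is stable. Taking $v=z(t)$ also gives

$$\mathcal E(t,z_k(t))\to\mathcal E(t,z(t)).\tag{6.4}$$

**Step 4: the power.** We use the argument of [FMi]. Fix $t\in(0,T)$. By Lemma 5(c),(d) and (6.4), for every $s\in[0,T]$,

$$\mathcal E(s,z(t))\le\liminf_k\mathcal E(s,z_k(t))\le\mathcal E(t,z(t))+(s-t)P(t)+c|s-t|\,\omega(|s-t|).$$

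Letting $s\to t$ from both sides gives $\partial_t\mathcal E(t,z(t))=P(t)$.

**Step 5: energy balance.** Put $\Theta(t)=\mathcal E(t,z(t))+\kappa\mathcal H(\Gamma(t))$. By (6.2)–(6.4) and the reverse Fatou lemma,

$$\Theta(t)\le\Theta_0+\int_0^tP(s)\,ds.$$

For the opposite inequality, let $s<t$ and test stability at time $s$ with $z(t)$. Since $\Gamma(s)\cup\Sigma^*(z(t))\subset\Gamma(t)$, we get

$$\Theta(t)-\Theta(s)\ge\mathcal E(t,z(t))-\mathcal E(s,z(t))=\int_s^t\partial_t\mathcal E(\tau,z(t))\,d\tau.$$

The integrand is uniformly bounded, so $\Theta(t)+ct$ is nondecreasing for some $c$. In particular $\Theta$ is differentiable a.e. Dividing by $t-s$ and letting $s\uparrow t$ gives $\Theta'\ge P$ a.e. The increment of a nondecreasing function is at least the integral of its derivative, so

$$\Theta(t)-\Theta_0\ge\int_0^t\Theta'(s)\,ds\ge\int_0^tP(s)\,ds.$$

This proves the energy balance. ∎

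## 7. Examples

### 7.1 Energies covered by Theorem 2

Let $\rho=\operatorname{cof}$. Consider the model energy from (1.1),

$$W_0(F,H)=|F|^p+|\operatorname{cof}F|^q+(\det F)^r+(\det F)^{-s}+|H|^q+|d(F,H)|^r,$$

with $W_0=\infty$ for $\det F\le0$. For $\xi=(F,H)$ and $\eta=(A,B)$, formulas (2.1) and (2.2) give

$$d(\xi\eta)=(\det A)A^Td(\xi)+(\det F)\,d(\eta).$$

Hence (W), (E1) and (E2) hold for all $p,q,r>1$ and $s>0$.

Condition (E3) holds if, in addition, $p\ge\max\{nq,(n+1)r\}$. Indeed, the second component of $\eta\xi$ is a polynomial in $\eta$ with coefficients $O(|H|+|F|^n)$. Likewise $d(\eta\xi)$ is a polynomial in $\eta$ with coefficients $O(|d(\xi)|+|F|^{n+1})$.

Each term of $W_0(\eta\xi)/(1+W_0(\xi))$ is therefore of one of two kinds. It is either a bounded multiple of a power of $\det A$, or of the form $|X(\eta)|^a$ with $a>1$ and $X$ in a bounded set of polynomials of fixed degree. Both families are relatively compact in $C^1_{\rm loc}(\mathbb J)$.

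The same argument verifies all the hypotheses for

$$W=W_1(F)+(\det F)^{-s}+|H|^q,\qquad q>1,\ s>0,$$

where $W_1\ge0$ is any polynomial of degree $p$ with $W_1\ge c|F|^p-1/c$. One needs $p\ge nq$ if $\rho=\operatorname{cof}$, and $p\ge2q$ if $\rho(F)=F$. This includes multiwell energies $W_1=\prod_i|F^TF-C_i|^2$. It also includes, in every dimension, the density

$$|\nabla y^T\nabla y-\mathrm{Id}|^2+(\det\nabla y)^{-s}+|\nabla^2y|^2.$$

### 7.2 Proposition 4 fails at linear growth

Let $\Omega=(-1,1)^3$ and $\Gamma_D=\emptyset$. For $0<\varepsilon<1$, put

$$a(t)=\sqrt{t^2+\varepsilon^2},\qquad \lambda=\Big(\int_{-1}^1\frac{dt}{a}\Big)^{-1},\qquad y_\varepsilon(x)=\Big(x_1+\lambda\int_0^{x_1}\frac{dt}a,\ a(x_1)x_2,\ a(x_1)x_3\Big).$$

These maps are smooth, injective, and bounded in $L^\infty\cap W^{1,1}$. Moreover,

$$\operatorname{cof}\nabla y_\varepsilon=\begin{pmatrix}a^2&-x_1x_2&-x_1x_3\\0&a+\lambda&0\\0&0&a+\lambda\end{pmatrix},\qquad \det\nabla y_\varepsilon=a(a+\lambda)\ge x_1^2.$$

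Both quantities are bounded in $W^{1,\infty}$. So $\int_\Omega W_0(jy_\varepsilon)$ is bounded for $p=1$, any $q,r>1$, and $0<s<\frac12$.

The maps $y_\varepsilon$ have no cracks. Yet as $\varepsilon\to0$ they converge to

$$\big(x_1+\tfrac12\operatorname{sgn}x_1,\ |x_1|x_2,\ |x_1|x_3\big),$$

which jumps across $\{x_1=0\}$. Thus the conclusion of Proposition 4 fails for $\mathcal Y(K)$ and $\mathcal Y^{\rm inj}(K)$, with $K$ a large ball and $\nu_k=0$.

### 7.3 A strict trace condition cannot be imposed

Traces are not continuous under weak* convergence in $BV$. The following example shows that this can destroy existence in the class of the arXiv version of [KMM], if its boundary condition is read in the sense of traces.

Let $\Omega=(0,1)^3$, $\kappa=1$, $K_0\ge4$ and $C_0\ge7$. For $\det F>0$, let

$$\hat W=1+|F^TF-\mathrm{Id}|^2+(\det F-1)^2+\big((\det F)^{-1}-1\big)^2+|H|^2+|d|^2.$$

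This satisfies (1.1) with $p=4$ and $q=r=s=2$. Require $\operatorname{tr}y=x$ on $\{x_1=0\}$ and $\operatorname{tr}y=2x$ on $\{x_1=1\}$.

For $k\ge2$, set $y_k=x$ where $x_1<1-1/k$ and $y_k=2x$ elsewhere. Let $V_k$ be the flat interface with multiplicity one. It has no curvature and no boundary in $\Omega$, and $\pi_\#|\partial G_{y_k}|=(2+5)\mu_{V_k}$. These pairs are admissible and their energies tend to $2$.

Now let $(y,V)$ be any admissible pair. Let $m$ be the area of the set of $(x_2,x_3)$ whose segment in the $x_1$-direction misses $J_y$. On almost every such segment, $\int_0^1|\partial_1y|^2\ge4$. By Jensen's inequality, $\int_0^1(|\partial_1y|^2-1)^2\ge9$ there. Also $\mu_V(\Omega)\ge\mathcal H(J_y)\ge1-m$. The energy is therefore at least $2+8m$, and the infimum equals $2$.

A minimizer would have $m=0$ and $\hat W=1$ a.e., hence $\nabla y\in SO(3)$ a.e. By [CGP], an $SBV$ map with this property and with jump set of finite measure is a rigid motion $Q_ix+b_i$ on each set of a Caccioppoli partition. Its trace at almost every point of $\{x_1=1\}$ is then given by one of these countably many motions [AFP, Theorem 4.17]. But each equation $Q_ix+b_i=2x$ has only one solution. Hence no minimizer exists.
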